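\documentclass[pra,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\aver}[1]{\langle #1 \rangle}
\newcommand{\pair}[2]{\bigl( #1 \,\big|\, #2 \bigr)}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Exact bounds on thermal light scattering from bosons in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact upper and lower bounds on the light scattered by bosons in an
optical lattice. They hold in the Bose-Hubbard model for every repulsion
strength, filling, temperature and system size. Let $W$ be the ideal-gas
expression for thermal number fluctuations, evaluated with the exact
one-particle Green function, and let $N_0$ be the largest occupation of a
single mode. We show that the diffuse intensity per site is at least
$W/(2N_0+1)^2$ in every direction, and at most $W$ in the forward direction.
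The upper bound is attained by the ideal gas, and the lower one is optimal
within a factor of two. In an uncondensed gas the activation energy of the
forward signal therefore measures the one-particle gap at any coupling. We
also bound the angle-dependent quantum background, and we obtain a thermal
floor that remains effective in the superfluid phase.
\end{abstract}
\maketitle

\section{Introduction}

Far-detuned light scattered from a quantum gas records its density
correlations. In an optical lattice the classical part of the signal is
concentrated in Bragg peaks, and the diffuse light between them is due to
number fluctuations. Mekhov {\it et al.} proposed to use this light to tell a
superfluid (SF) from a Mott insulator (MI) \cite{Mekhov}. Coherent scattering
from an atomic MI \cite{Weitenberg} and the Bose enhancement of scattering
\cite{Lu} have since been observed.

{\L}akomy, Idziaszek and Trippenbach extended the proposal to finite
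temperatures \cite{LIT}. They treated the SF with the Bogoliubov method and
the MI with a single-site mean field, and concluded that the mean photon
number still separates the two phases and reveals thermal fluctuations.
Tunneling corrections in the MI were included by Rist {\it et al.}
\cite{Rist}, and Douglas and Burnett analyzed interband scattering and the
precision of thermometry \cite{Douglas}. All these calculations rest on
approximations suited to weak or to strong coupling.

Rigorous results on the correlations of the Bose-Hubbard model have been
obtained by cluster expansions, which require small hopping \cite{FFU} or
high temperature \cite{Tong}. The recent proof of condensation at positive
temperature \cite{OpenAI} concerns the one-body density matrix of a dilute
gas. Sum-rule and uncertainty inequalities \cite{Feynman,PS} hold at any
coupling, but they do not tie the thermal signal to the energy needed to add
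or remove an atom. This energy defines the insulator. At intermediate
coupling it has therefore been unclear what the thermal signal measures.

In this paper we answer this question without approximating the lattice
model. Our main result is the two-sided inequality
\begin{equation}
 \frac{W}{(2N_0+1)^2}\;\le\; S(\mbf q)\;\le\;
 W\exp\!\left[\frac{m(\mbf q)}{2T\,S(\mbf q)}\right].
 \label{eq:main}
\end{equation}
Here $S(\mbf q)$ is the diffuse intensity per site. The quantities $W$ and
$N_0$ belong to the one-particle Green function, and $m(\mbf q)$ is the
$f$-sum, which vanishes in the forward direction. We know of no earlier bound
of this kind. One input is a set of four-point inequalities that follow from
the two-copy method of Ginibre and Lebowitz \cite{Ginibre,Lebowitz}, which was
carried over to the Bose-Hubbard model by Miyao \cite{Miyao}. We claim no
novelty for this input. The new step is to combine it with an uncertainty
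relation for the square root of the density matrix, in which the leading
four-point terms cancel.

Section \ref{sec:model} defines the model and the measured quantity. Section
\ref{sec:stat} introduces the one-particle functions and the four-point
inequalities. In section \ref{sec:bounds} we prove Eq.~\eqref{eq:main} and two
further lower bounds, and in section \ref{sec:phases} we apply them to the MI
and SF phases. Section \ref{sec:summary} contains our conclusions. Two
appendixes give the proof of the four-point inequalities (Appendix
\ref{app:copies}) and the zero-temperature limit (Appendix \ref{app:zero}).

\section{Scattering from bosons in a deep optical lattice}
\label{sec:model}

We consider $M$ sites with positions $\mbf r_x$ and the grand canonical
Hamiltonian
\begin{equation}
 K=-\sum_{x,y}J_{xy}a_x^\dagger a_y
 +\sum_x\Bigl[\frac U2 n_x(n_x-1)-\mu_x n_x\Bigr],
 \label{eq:K}
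\end{equation}
where $n_x=a_x^\dagger a_x$. We assume only that $U>0$, $J_{xy}=J_{yx}\ge0$
and $J_{xx}=0$. The local chemical potentials $\mu_x$ are arbitrary, so traps
and disorder are included. By the {\it homogeneous} system we mean a periodic
cubic lattice in $D$ dimensions with at least three sites per side, spacing
$d$, nearest-neighbor hopping $J$, coordination number $z=2D$, $\mu_x=\mu$ and
mean filling $n$.

We set $k_B=1$ and $\beta=1/T$, and write
\begin{equation}
 \Omega=\frac{e^{-\beta K/2}}{\sqrt Z},\quad
 \aver X=\Tr(\Omega^2X),\quad \bar n_x=\aver{n_x},
\end{equation}
with $Z=\Tr e^{-\beta K}$. The eigenstates $|i\rangle$ of $K$ have eigenvalues
$K_i$ and probabilities $p_i=e^{-\beta K_i}/Z$. The sectors of fixed atom
number $N$ are finite dimensional, and $K$ grows as $N^2$. Hence all traces
below converge absolutely. In the occupation basis $K$ is real and its
off-diagonal elements are nonpositive, so $e^{-\tau K}$ has nonnegative
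elements for $\tau\ge0$.

For a weak, far-detuned probe and a deep lattice, the rate of intraband
scattering with momentum transfer $\mbf q$ is the single-atom rate multiplied
by \cite{LIT}
\begin{equation}
 F(\mbf q)=|f(\mbf q)|^2\Bigl[\,\Bigl|\sum_x\varphi_x\bar n_x\Bigr|^2
 +M S(\mbf q)\Bigr].
 \label{eq:F}
\end{equation}
Here $\varphi_x=e^{i\mbf q\cdot\mbf r_x}$ and $f$ is the form factor of a
Wannier function. The first term is the classical Bragg pattern. The second
is the diffuse light,
\begin{equation}
 S(\mbf q)=\frac1M\aver{\rho_{\mbf q}^\dagger\rho_{\mbf q}},\qquad
 \rho_{\mbf q}=\sum_x\varphi_x(n_x-\bar n_x).
\end{equation}
We take Eqs.~\eqref{eq:K} and \eqref{eq:F} as the definition of the problem.
The interband background discussed in \cite{Douglas} must be subtracted
separately.

\section{Statistical properties at finite temperatures}
\label{sec:stat}

\subsection{One-particle functions}

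The one-body density matrix is $\gamma_{xy}=\aver{a_x^\dagger a_y}$, and we
put $\bar\gamma=\gamma+1$. Its largest eigenvalue is denoted by $N_0$. In the
homogeneous system the eigenvalues of $\gamma$ are the momentum occupations
$n_{\mbf k}$, and $N_0=n_{\mbf k=0}$ because $\gamma_{xy}\ge0$. We call the gas
{\it uncondensed} if $N_0$ stays bounded as $M\to\infty$.

For operators separated by the imaginary time $\beta/2$ we use the notation
\begin{equation}
 \pair XY=\Tr(\Omega X\Omega Y).
\end{equation}
The Green function at this separation is
\begin{equation}
 \Lambda_{xy}=\pair{a_x}{a_y^\dagger}=\pair{a_x^\dagger}{a_y}.
\end{equation}
The matrices $\gamma$ and $\Lambda$ are real, symmetric and positive
semidefinite, and their elements are nonnegative. For the annihilation
operator $a$ of any normalized mode, the Schwarz inequality gives
$\pair{a}{a^\dagger}^2\le\aver{a^\dagger a}\aver{aa^\dagger}$. Therefore
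\begin{equation}
 \|\Lambda\|^2\le N_0(N_0+1).
 \label{eq:norm}
\end{equation}
We now define
\begin{equation}
 W=\frac1M\Tr\Lambda^2,\qquad \Delta_T=-2T\ln W .
 \label{eq:W}
\end{equation}

To interpret these quantities, consider the homogeneous system and the
symmetrized one-particle spectrum
\begin{equation}
 A_{\mbf k}(\omega)=\sum_{i,j}(p_i+p_j)
 |\langle j|a_{\mbf k}^\dagger|i\rangle|^2\,\delta(\omega-K_j+K_i),
\end{equation}
whose total weight is $2n_{\mbf k}+1$. The eigenvalues of $\Lambda$ are
\begin{equation}
 \Lambda_{\mbf k}=\int\frac{A_{\mbf k}(\omega)\,d\omega}{2\cosh(\beta\omega/2)} .
 \label{eq:spectral}
\end{equation}
Thus $W$ measures the weight available for adding or removing an atom at low
energy. The Green function at $\beta/2$ is commonly used for this purpose in
Monte Carlo studies \cite{Trivedi}. For an ideal gas,
$\Lambda_{\mbf k}^2=n_{\mbf k}(1+n_{\mbf k})$.

We call $\Delta_T$ the thermal gap. Appendix \ref{app:zero} shows that, at
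fixed $M$ and in the center of the plateau with $N$ atoms, $\Delta_T$ tends
for $T\to0$ to the charge gap
\begin{equation}
 \Delta_N=E_{N+1}+E_{N-1}-2E_N ,
 \label{eq:gap}
\end{equation}
where $E_N$ is the lowest eigenvalue of $K$ with $N$ atoms.

\subsection{Four-point inequalities}

Take two creation and two annihilation operators on arbitrary sites. Insert
them into the thermal trace in any order and at any imaginary times, and call
the resulting average $X$. There are two ways to pair each creation operator
with an annihilation operator. Let $P$ and $P'$ be the corresponding products
of {\it exact} two-point functions, with the order and times of the operators
preserved. Wick's theorem would give $X=P+P'$. For the interacting gas one has
$|P-P'|\le X\le P+P'$, and in particular
\begin{equation}
 |X-P|\le P' .
 \label{eq:four}
\end{equation}
Either pairing may play the role of $P$. A self-contained proof is given in
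Appendix \ref{app:copies}.

\section{Bounds on the scattered light}
\label{sec:bounds}

\subsection{Upper bound}

We first apply Eq.~\eqref{eq:four} to two densities separated by $\beta/2$,
with $P=\bar n_x\bar n_y$:
\begin{equation}
 \bigl|\pair{n_x}{n_y}-\bar n_x\bar n_y\bigr|\le\Lambda_{xy}^2 .
\end{equation}
Since $|\varphi_x|=1$, summation over the sites gives
\begin{equation}
 \pair{\rho_{\mbf q}^\dagger}{\rho_{\mbf q}}\le MW .
 \label{eq:half}
\end{equation}

The numbers $p_i|\langle j|\rho_{\mbf q}|i\rangle|^2/[MS(\mbf q)]$ form a
probability distribution for $\omega=K_j-K_i$. The left side of
Eq.~\eqref{eq:half} is $MS(\mbf q)$ times the mean of $e^{-\beta\omega/2}$.
The mean of $\omega$ is $m(\mbf q)/S(\mbf q)$, where
\begin{align}
 m(\mbf q)&=\frac1M\aver{\rho_{\mbf q}^\dagger[K,\rho_{\mbf q}]}
 =\frac1{2M}\aver{[\rho_{\mbf q}^\dagger,[K,\rho_{\mbf q}]]}\nonumber\\
 &=\frac1{2M}\sum_{x,y}J_{xy}\gamma_{xy}|\varphi_x-\varphi_y|^2 .
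 \label{eq:fsum}
\end{align}
The second equality holds because $K$ is real, so that $\mbf q$ and $-\mbf q$
give the same distribution. Jensen's inequality now turns
Eq.~\eqref{eq:half} into
\begin{equation}
 S(\mbf q)\exp\!\left[-\frac{\beta m(\mbf q)}{2S(\mbf q)}\right]\le W .
 \label{eq:upper}
\end{equation}
This is the upper bound in Eq.~\eqref{eq:main}. Using $e^{-s}\ge1-s$ we also
obtain the simpler form
\begin{equation}
 S(\mbf q)\le W+\frac{m(\mbf q)}{2T}.
 \label{eq:additive}
\end{equation}

In the homogeneous system $m(\mbf q)=\gamma_1\epsilon_{\mbf q}$. Here
$\gamma_1\le n$ is the nearest-neighbor element of $\gamma$, and
\begin{equation}
 \epsilon_{\mbf q}=2J\sum_{i=1}^D(1-\cos q_id).
\end{equation}

\subsection{Lower bound on the thermal signal}
\label{sec:lower}

The intensity is a squared Hilbert-Schmidt norm,
$MS(\mbf q)=\|\rho_{\mbf q}\Omega\|_2^2$. For any operator $Y$ we therefore
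have
\begin{equation}
 MS(\mbf q)\;\|Y\|_2^2\ge\bigl|\Tr(\Omega\rho_{\mbf q}^\dagger Y)\bigr|^2 .
 \label{eq:CS}
\end{equation}
We need a $Y$ that is conjugate to the atom number although the state has no
condensate phase. Let $w$ be a symmetric matrix with nonnegative elements,
and take
\begin{align}
 Y&=\sum_{x,y}\varphi_xw_{xy}Y_{xy},\nonumber\\
 Y_{xy}&=a_x^\dagger\,\Omega\,a_y-a_x\,\Omega\,a_y^\dagger .
\end{align}
The first term adds an atom on both sides of $\Omega$, and the second removes
one.

We begin with the overlap. Put $\delta n_s=n_s-\bar n_s$. All matrices are
real in the occupation basis, so transposition under the trace gives
\begin{equation}
 \Tr(\Omega\,\delta n_s\,a_x\Omega a_y^\dagger)
 =\Tr(\Omega\,a_x^\dagger\,\delta n_s\,\Omega a_y).
\end{equation}
It follows that
\begin{equation}
 \Tr(\Omega\,\delta n_sY_{xy})=\pair{[n_s,a_x^\dagger]}{a_y}
 =\delta_{sx}\Lambda_{xy}.
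\end{equation}
The phases $\varphi_x$ cancel, and in every direction
\begin{equation}
 \Tr(\Omega\rho_{\mbf q}^\dagger Y)=\Tr(w\Lambda).
 \label{eq:overlap}
\end{equation}

Next we estimate the norm. Multiplying out, we find
\begin{align}
 \Tr(Y_{xy}^\dagger Y_{x'y'})
 &=\pair{a_xa_{x'}^\dagger}{a_{y'}a_y^\dagger}
  +\pair{a_x^\dagger a_{x'}}{a_{y'}^\dagger a_y}\nonumber\\
 &\quad-\pair{a_xa_{x'}}{a_{y'}^\dagger a_y^\dagger}
  -\pair{a_x^\dagger a_{x'}^\dagger}{a_{y'}a_y}.
 \label{eq:fourterms}
\end{align}
Each of the four averages has the pairing $P=\Lambda_{xy}\Lambda_{x'y'}$. This
pairing does not decay with the distance between $x$ and $x'$, and it would
give a contribution of order $M^2$. However, it enters twice with each sign
and cancels. The other pairings are, in the order of
Eq.~\eqref{eq:fourterms},
\begin{equation}
 \bar\gamma_{xx'}\bar\gamma_{yy'},\quad\gamma_{xx'}\gamma_{yy'},\quad
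 \Lambda_{xy'}\Lambda_{x'y},\quad\Lambda_{xy'}\Lambda_{x'y}.
\end{equation}
By Eq.~\eqref{eq:four}, the modulus of Eq.~\eqref{eq:fourterms} is at most
the sum of these four products. Since $w_{xy}\ge0$ and $|\varphi_x|=1$,
\begin{equation}
 \|Y\|_2^2\le\Tr\bigl(w\bar\gamma w\bar\gamma+w\gamma w\gamma
 +2w\Lambda w\Lambda\bigr).
\end{equation}
Together with Eqs.~\eqref{eq:CS} and \eqref{eq:overlap} this yields
\begin{equation}
 MS(\mbf q)\ge\frac{[\Tr(w\Lambda)]^2}
 {\Tr(w\bar\gamma w\bar\gamma+w\gamma w\gamma+2w\Lambda w\Lambda)} .
 \label{eq:general}
\end{equation}

Finally we choose $w=\Lambda$, which is allowed because its elements are
nonnegative. For Hermitian $w$ and positive semidefinite $B,B'$ one has
\begin{equation}
 \Tr(wBwB')\le\|B\|\,\|B'\|\,\Tr w^2 .
 \label{eq:trace}
\end{equation}
With Eq.~\eqref{eq:norm}, the denominator in Eq.~\eqref{eq:general} is at most
\begin{equation}
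 \bigl[(N_0+1)^2+N_0^2+2N_0(N_0+1)\bigr]\Tr\Lambda^2 .
\end{equation}
The bracket equals $(2N_0+1)^2$. Hence
\begin{equation}
 S(\mbf q)\ge\frac{W}{(2N_0+1)^2},
 \label{eq:lower}
\end{equation}
which completes the proof of Eq.~\eqref{eq:main}.

\subsection{Lower bound on the quantum background}

A second choice in Eq.~\eqref{eq:CS} is $Y=I\Omega$, with the current
\begin{equation}
 I=[K,\rho_{\mbf q}]=\sum_{x,y}J_{xy}(\varphi_x-\varphi_y)a_x^\dagger a_y .
\end{equation}
The overlap is then $Mm(\mbf q)$, and the squared norm is
$\aver{I^\dagger I}$. Equation \eqref{eq:four} gives
\begin{equation}
 \bigl|\aver{a_x^\dagger a_{x'}a_y^\dagger a_{y'}}
 -\gamma_{xx'}\gamma_{yy'}\bigr|\le\gamma_{xy'}\bar\gamma_{x'y}.
\end{equation}
The subtracted pairing contributes $|\aver I|^2$ to $\aver{I^\dagger I}$, and
this vanishes because $I$ is a commutator with $K$. With the symmetric matrix
$j_{xy}=J_{xy}|\varphi_x-\varphi_y|$ and Eq.~\eqref{eq:trace} we get
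\begin{equation}
 \aver{I^\dagger I}\le\Tr(j\gamma j\bar\gamma)\le N_0(N_0+1)\Tr j^2 .
\end{equation}
In the homogeneous system $\Tr j^2=2MJ\epsilon_{\mbf q}$. At every temperature
we therefore have
\begin{equation}
 S(\mbf q)\ge\frac{\gamma_1^2\,\epsilon_{\mbf q}}{2J\,N_0(N_0+1)} .
 \label{eq:quantum}
\end{equation}

\subsection{A thermal floor valid in the presence of a condensate}

The bounds \eqref{eq:lower} and \eqref{eq:quantum} become weak when $N_0$ is
macroscopic. We now derive one that does not involve $N_0$. It is a quantum
counterpart of Ginibre's lower bound on the compressibility of a classical
fluid \cite{Ginibre67}.

Expanding $Z$ in the hopping gives a positive measure on periodic paths
$n_x(t)$, $0\le t\le\beta$. At each $t$ the occupations have their thermal
distribution. We condition on the list of all jumps, that is, on their times
and their initial and final sites. Then $n_x(t)=l_x+c_x(t)$, where the
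functions $c_x$ are fixed, $c_x(0)=0$, and only the integers $l_x$ remain
random.

A jump from $x$ to $y$ has the amplitude $J_{xy}\sqrt{n_x(n_y+1)}$. On a
periodic path every step $k\to k-1$ at a site is matched by a step
$k-1\to k$. The square roots thus combine into one factor $n_x(t^-)$ for each
departure from $x$. Consequently the $l_x$ are conditionally independent, with
distributions
\begin{equation}
 \pi_x(l)\propto e^{-\int_0^\beta V_x(l+c_x(t))\,dt}
 \prod_{\rm departures}\bigl[l+c_x(t^-)\bigr]
\end{equation}
for $l\ge-\min_tc_x(t)$, and $\pi_x(l)=0$ otherwise. Here
$V_x(k)=Uk(k-1)/2-\mu_xk$. The product does not decrease with $l$, and
$V_x(k+1)-V_x(k)=Uk-\mu_x$. The relative entropy
\begin{equation}
 R_x=\sum_l\pi_x(l)\ln\frac{\pi_x(l)}{\pi_x(l+1)}>0
\end{equation}
is therefore at most the conditional mean of $\int_0^\beta[Un_x(t)-\mu_x]dt$.
Its average over the jumps satisfies
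\begin{equation}
 \overline{R_x}\le\beta(U\bar n_x-\mu_x).
 \label{eq:R}
\end{equation}

We relate $R_x$ to the variance $v_x$ of $\pi_x$ by the number-phase
uncertainty relation \cite{Carruthers}. Let $\psi=\sqrt{\pi_x}$, regarded as a
unit vector over the integers. Let $(E\psi)(l)=\psi(l-1)$, and let $L$ be
multiplication by the deviation of $l$ from its mean. Since $[L,E]=E$,
\begin{equation}
 b\equiv\langle\psi,E\psi\rangle
 =\langle L\psi,E\psi\rangle-\langle E^\dagger\psi,L\psi\rangle .
\end{equation}
The vector $L\psi$ is orthogonal to $\psi$ and has norm $\sqrt{v_x}$. The
components of $E\psi$ and $E^\dagger\psi$ orthogonal to $\psi$ have norm
$\sqrt{1-b^2}$. Hence $b^2\le4v_x(1-b^2)$. Jensen's inequality gives
$b=\sum_l\sqrt{\pi_x(l)\pi_x(l+1)}\ge e^{-R_x/2}$, so that
\begin{equation}
 v_x\ge\frac1{4(e^{R_x}-1)} .
 \label{eq:v}
\end{equation}

The total variance of $\sum_x\varphi_xl_x$ is at least its averaged
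conditional variance, which is $\sum_x\overline{v_x}$. The right side of
Eq.~\eqref{eq:v} is convex and decreasing in $R_x$. Using Eq.~\eqref{eq:R} we
arrive at
\begin{equation}
 S(\mbf q)\ge\frac1{4M}\sum_x\frac1{e^{\beta(U\bar n_x-\mu_x)}-1}.
 \label{eq:floor}
\end{equation}

In the homogeneous system the chemical potential can be eliminated. Under the
probabilities $p_i|\langle j|a_x|i\rangle|^2/n$, the frequency
$\omega=K_j-K_i$ has the mean
\begin{align}
 \frac{\aver{a_x^\dagger[K,a_x]}}n
 &=\mu+\frac{zJ\gamma_1-U\aver{n_x(n_x-1)}}n\nonumber\\
 &\le\mu+zJ-U(n-1),
\end{align}
while $e^{-\beta\omega}$ has the mean $1+1/n$. Jensen's inequality then gives
$Un-\mu\le U+zJ+T\ln(1+1/n)$, and so
\begin{equation}
 S(\mbf q)\ge\frac14\Bigl[\Bigl(1+\frac1n\Bigr)e^{(U+zJ)/T}-1\Bigr]^{-1}.
 \label{eq:floor2}
\end{equation}

\section{Finite temperature scattering in the two phases}
\label{sec:phases}

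In this section the system is homogeneous.

\subsection{Mott insulator and normal gas}

Taking logarithms in Eq.~\eqref{eq:main} gives, for every $\mbf q$,
\begin{equation}
 -4T\ln(2N_0+1)\le\Delta_T-2T\ln\frac1{S(\mbf q)}
 \le\frac{\gamma_1\epsilon_{\mbf q}}{S(\mbf q)} .
 \label{eq:bracket}
\end{equation}
The right side vanishes at $\mbf q=0$. The activation energy $-T\ln S(0)$ thus
equals $\Delta_T/2$ with an error of at most $2T\ln(2N_0+1)$. The system size
enters only through $N_0$, and $J/U$ need not be small. By
Eq.~\eqref{eq:additive}, the estimate extends to all directions with
$\gamma_1\epsilon_{\mbf q}\le2TW$, where
\begin{equation}
 \frac W{(2N_0+1)^2}\le S(\mbf q)\le2W .
\end{equation}
This replaces the mean-field relation of Ref.~\cite{LIT} between the thermal
signal and the single-site excitation energy by an exact one.

The result can also be stated directly for the spectrum. Let
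$\sigma_{\mbf k}$ be the weight of $A_{\mbf k}$ in the window $|\omega|\le E$,
and let $\overline{\sigma^2}=M^{-1}\sum_{\mbf k}\sigma_{\mbf k}^2$. With
$C=\cosh(\beta E/2)$, Eq.~\eqref{eq:spectral} gives
\begin{equation}
 \frac{\sigma_{\mbf k}}{2C}\le\Lambda_{\mbf k}
 \le\frac{\sigma_{\mbf k}}2+\frac{2N_0+1}{2C}.
\end{equation}
Inserting this into Eq.~\eqref{eq:main} we obtain
\begin{equation}
 \frac{\overline{\sigma^2}}{4C^2(2N_0+1)^2}\le S(0)
 \le\frac{\overline{\sigma^2}}2+\frac{(2N_0+1)^2}{2C^2}.
\end{equation}
An uncondensed gas is therefore dark in the forward direction if its
one-particle spectrum is depleted over a window much wider than $T$.
Conversely, a dark gas must have a depleted spectrum.

The constants cannot be improved much. For the ideal gas
$S(0)=M^{-1}\sum_{\mbf k}n_{\mbf k}(1+n_{\mbf k})=W$, so the upper bound is
attained in the limit $U\to0$. For the lower bound take $J=0$, $T\ll U$, and
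the center $\mu=U(\nu-\frac12)$ of the lobe with integer filling $\nu$. To
leading order $N_0=\nu$ and
\begin{equation}
 S=2e^{-\beta U/2},\qquad W=(2\nu+1)^2e^{-\beta U/2}.
\end{equation}
The intensity is then exactly twice the bound \eqref{eq:lower}. The sharper
form \eqref{eq:general} gives $W/[\nu^2+(\nu+1)^2]$. This is $9/10$ of the
true value at $\nu=1$, and the ratio tends to one at large filling.

Away from the forward direction there is also quantum scattering. If
$\Delta_T>0$ and $0<\theta<1$, the right inequality in Eq.~\eqref{eq:bracket}
implies
\begin{equation}
 S(\mbf q)\le\max\Bigl\{\frac{\gamma_1\epsilon_{\mbf q}}{\theta\Delta_T},\;
 e^{-(1-\theta)\Delta_T/2T}\Bigr\}.
 \label{eq:max}
\end{equation}
The two terms have the same form as the lower bounds \eqref{eq:quantum} and
\eqref{eq:lower}. For $T\to0$ at fixed $M$ the bounds reduce to
\begin{equation}
 \frac{\gamma_1^2\epsilon_{\mbf q}}{2JN_0(N_0+1)}\le S(\mbf q)
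 \le\frac{\gamma_1\epsilon_{\mbf q}}{\Delta_N}.
 \label{eq:zero}
\end{equation}
As a check, let $N=\nu M$ and $J/U\to0$. First-order perturbation theory gives
$\gamma_1=2\nu(\nu+1)J/U$, with $N_0\to\nu$ and $\Delta_N\to U$. Both sides of
Eq.~\eqref{eq:zero} then reduce to $2\nu(\nu+1)J\epsilon_{\mbf q}/U^2$, so both
are asymptotically exact.

A background of this kind is known from perturbative work
\cite{Rist,Douglas}, but it is absent from the single-site mean field. It is
largest at $\mbf q d=(\pi,\pi,\pi)$, the direction that Ref.~\cite{LIT} selects
to minimize the Bragg term. For the parameters used there, $U=128J$ and
$\nu=3$, its leading-order value is $288/128^2\approx0.018$. The mean-field
thermal signal at $T=11J$, the highest temperature considered there, is about
$2e^{-64/11}\approx0.006$. Equation \eqref{eq:quantum} shows that heating
cannot remove the background as long as nearest-neighbor coherence remains.
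Directions with small $\epsilon_{\mbf q}$ are thus the ones in which the
diffuse light is purely thermal.

\subsection{Superfluid phase}

A condensate is incompatible with a positive thermal gap. To see this, use the
probabilities $p_i|\langle j|a_{\mbf k=0}|i\rangle|^2/N_0$. Since
$\aver{a_y^\dagger n_xa_x}\ge0$, the mean of $K_j-K_i$ is at most $\mu+zJ$.
Jensen's inequality gives $\Lambda_{\mbf k=0}\ge N_0e^{-\beta(\mu+zJ)/2}$, and
hence
\begin{equation}
 W\ge\frac{N_0^2}M\,e^{-\beta(\mu+zJ)} .
\end{equation}
If $N_0$ is proportional to $M$, then $\Delta_T\to-\infty$ in the
thermodynamic limit.

The intensity in this phase is controlled by Eq.~\eqref{eq:floor2}. Consider
any gas with interaction $U_1$ and filling $n$, condensed or not. Compare it
with an insulator of thermal gap $\Delta_T$ at the same temperature. Their
forward signals obey
\begin{equation}
 \frac{S_1(0)}{S_{\rm MI}(0)}\ge\frac n{4(n+1)}
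 \exp\!\left[\frac{\Delta_T/2-U_1-zJ}T\right].
 \label{eq:contrast}
\end{equation}
The contrast is exponentially large in $1/T$ whenever $\Delta_T/2$ exceeds
$U_1+zJ$ by a fixed amount, independently of the system size. Equation
\eqref{eq:contrast} is an exact form of the conclusion of Ref.~\cite{LIT} that
light scattering separates the phases at finite temperature.

Equation \eqref{eq:floor2} also certifies a temperature without any knowledge
of the phase. If $S(\mbf q)<n/4$ in a single direction, then
\begin{equation}
 T\le\frac{U+zJ}{\ln[1+1/(4S(\mbf q))]-\ln(1+1/n)} .
\end{equation}

\section{Summary and conclusions}
\label{sec:summary}

We have bounded the diffuse light scattered by lattice bosons from above and
from below, for all couplings and temperatures of the Bose-Hubbard model. In
an uncondensed gas the forward signal equals the one-particle quantity $W$ up
to a factor of at most $(2N_0+1)^2$. This factor is optimal within a factor of
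two, and $N_0$ can be read from the momentum distribution. Thermal light
scattering therefore measures the one-particle gap also at intermediate
coupling, where the earlier approximations are uncontrolled. The quantum
background obeys bounds that become exact at strong coupling, and a floor
fixed by $T$, $U$, $J$ and the filling holds in every phase.

The results have definite limits. They refer to the grand canonical ensemble
and to on-site interactions in a single band. The inequalities hold for every
size, but we have identified $\Delta_T$ with the ground-state charge gap only
in the limit $T\to0$ at fixed size. In the condensed phase we obtain a
size-independent lower bound, but no size-independent upper bound.

\appendix
\section{Two-copy positivity and the four-point inequalities}
\label{app:copies}

This appendix proves Eq.~\eqref{eq:four} by the two-copy method
\cite{Ginibre,Lebowitz,Miyao}. Take two independent copies of the system,
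with operators $a_x$ and $\tilde a_x$ and total Hamiltonian $K_2=K+\tilde K$.
Introduce new boson operators
\begin{equation}
 u_x=\frac{a_x+\tilde a_x}{\sqrt2},\qquad
 v_x=\frac{a_x-\tilde a_x}{i\sqrt2}.
\end{equation}
They satisfy
\begin{align}
 a_x^\dagger a_y+\tilde a_x^\dagger\tilde a_y&=u_x^\dagger u_y+v_x^\dagger v_y,
 \nonumber\\
 B_x\equiv a_x\tilde a_x&=\tfrac12(u_x^2+v_x^2).
\end{align}
With $s_x=n_x+\tilde n_x=u_x^\dagger u_x+v_x^\dagger v_x$ and
$n_x\tilde n_x=B_x^\dagger B_x$, the total Hamiltonian reads
\begin{align}
 K_2={}&-\sum_{x,y}J_{xy}(u_x^\dagger u_y+v_x^\dagger v_y)
 -U\sum_xB_x^\dagger B_x\nonumber\\
 &+\sum_x\Bigl[\frac U2s_x(s_x-1)-\mu_xs_x\Bigr].
 \label{eq:K2}
\end{align}
In the occupation basis of the $u$ and $v$ bosons its off-diagonal elements
are nonpositive. Hence $e^{-\tau K_2}$ has nonnegative elements, as do $u_x$,
$v_x$ and their adjoints. Every thermal average of a product of these
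operators, at ordered imaginary times, is therefore nonnegative.

Now replace two of the four operators in $X$ by the corresponding $v$
operators and the other two by $u$ operators. Expand the result in $a$ and
$\tilde a$. Each copy conserves its atom number, so only six terms survive.
Two of them equal $X$, two equal $P$, and two equal $P'$. Each term carries
the factor $1/4$, a minus sign for every $v$ operator assigned to the second
copy, and a phase $-i$ for each $v$ and $+i$ for each $v^\dagger$.

If the two $v$ operators form one of the pairs of $P$, the total phase is $1$.
They lie in the same copy in the terms $X$ and $P$, and in different copies in
the terms $P'$. Thus $X+P-P'\ge0$. Exchanging the roles of the pairings gives
$X-P+P'\ge0$. If the $v$ operators are the two annihilation operators, the
phase is $-1$, and they lie in different copies in both $P$ and $P'$. Thus
$-X+P+P'\ge0$. These three inequalities are equivalent to
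$|P-P'|\le X\le P+P'$.

\section{Zero-temperature limit of the thermal gap}
\label{app:zero}

Let the lattice be connected and $N\ge1$. By the Perron-Frobenius theorem, the
ground state $\Psi_N$ with $N$ atoms is unique and has positive components. We
first show that $\Delta_N>0$.

Restrict $K_2$ to states with $2N$ bosons, of which an even number are of type
$v$. This matrix is irreducible, since hopping moves both species freely and
$B_x^\dagger B_x$ converts pairs of one species into the other. The vector
$(B_x^\dagger)^N|0\rangle$ belongs to this sector and has nonnegative
components. It describes $N$ atoms at site $x$ in each copy. Applying
$e^{-tK_2}$, normalizing, and letting $t\to\infty$ gives
$\Psi_N\otimes\Psi_N$. This product is thus a nonnegative eigenvector, and
hence the unique ground state of the sector.

Exchange of the copies is the map $v\to-v$. The symmetric vector
$\Psi_{N+1}\otimes\Psi_{N-1}+\Psi_{N-1}\otimes\Psi_{N+1}$ is therefore another
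eigenvector in the same sector. It follows that $E_{N+1}+E_{N-1}>2E_N$, so
$E_N$ is strictly convex in $N$.

Shift all $\mu_x$ by a constant so that $E_{N+1}=E_{N-1}=E_N+\Delta_N/2$. This
is the center of the plateau, and by convexity the thermal state tends to
$\Psi_N$ as $T\to0$. In the sum
\begin{equation}
 \Lambda_{xy}=\sum_{i,j}\sqrt{p_ip_j}\,
 \langle i|a_x|j\rangle\langle j|a_y^\dagger|i\rangle
\end{equation}
the states $i$ and $j$ differ by one atom. By convexity, the smallest value of
$K_i+K_j$ is $2E_N+\Delta_N/2$. It is attained by the pairs
$(\Psi_N,\Psi_{N+1})$ and $(\Psi_{N-1},\Psi_N)$, whose matrix elements are
positive. Hence $\Lambda_{xy}e^{\beta\Delta_N/4}$ has a positive limit, and
$\Delta_T\to\Delta_N$. Letting $T\to0$ and then $\theta\to1$ in
Eq.~\eqref{eq:max} gives the upper bound in Eq.~\eqref{eq:zero}.

\begin{thebibliography}{99}
\bibitem{Mekhov} I. B. Mekhov, C. Maschler, and H. Ritsch,
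Phys. Rev. A {\bf 76}, 053618 (2007); arXiv:quant-ph/0702193.
\bibitem{Weitenberg} C. Weitenberg {\it et al.},
Phys. Rev. Lett. {\bf 106}, 215301 (2011).
\bibitem{Lu} Y.-K. Lu, Y. Margalit, and W. Ketterle,
Nat. Phys. {\bf 19}, 210 (2023); arXiv:2204.06639.
\bibitem{LIT} K. {\L}akomy, Z. Idziaszek, and M. Trippenbach,
{\it Thermal effects in light scattering from ultracold bosons in an optical
lattice}, arXiv:0904.2927.
\bibitem{Rist} S. Rist, C. Menotti, and G. Morigi,
Phys. Rev. A {\bf 81}, 013404 (2010); arXiv:0904.0915.
\bibitem{Douglas} J. S. Douglas and K. Burnett,
Phys. Rev. A {\bf 84}, 033637 (2011); arXiv:1105.5383.
\bibitem{FFU} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi,
Commun. Math. Phys. {\bf 266}, 777 (2006); arXiv:math-ph/0509060.
\bibitem{Tong} X.-H. Tong, T. Kuwahara, and Z. Gong,
{\it Clustering theorem for Bose-Hubbard class Gibbs states}, arXiv:2411.10759.
\bibitem{OpenAI} OpenAI, {\it Bose--Einstein condensation at positive
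temperature in the dilute hard-sphere gas}, preprint (2026),
github.com/openai/math.
\bibitem{Feynman} R. P. Feynman, Phys. Rev. {\bf 94}, 262 (1954).
\bibitem{PS} L. Pitaevskii and S. Stringari,
J. Low Temp. Phys. {\bf 85}, 377 (1991).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{Lebowitz} J. L. Lebowitz, Commun. Math. Phys. {\bf 35}, 87 (1974).
\bibitem{Miyao} T. Miyao, {\it Quantum Griffiths inequalities},
J. Stat. Phys. {\bf 164}, 255 (2016); arXiv:1507.05355.
\bibitem{Trivedi} N. Trivedi and M. Randeria,
Phys. Rev. Lett. {\bf 75}, 312 (1995).
\bibitem{Ginibre67} J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).
\bibitem{Carruthers} P. Carruthers and M. M. Nieto,
Rev. Mod. Phys. {\bf 40}, 411 (1968).
\end{thebibliography}
\end{document}
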